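\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vA}{\bm{A}}
\newcommand{\vB}{\bm{B}}
\newcommand{\vG}{\bm{G}}
\newcommand{\vL}{\bm{L}}
\newcommand{\vT}{\bm{T}}
\newcommand{\vW}{\bm{W}}
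\newcommand{\vZ}{\bm{Z}}
\newcommand{\vphi}{\bm{\varphi}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\vzero}{\bm{0}}
\newcommand{\vone}{\bm{1}}
\newcommand{\operp}{\langle\vone\rangle^{\perp}}

\title{A short proof of the stability and limit theorems\\ for semidiscrete optimal transport maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Sadhu, Goldfeld and Kato, which differentiates the $L^s$-error and linear functionals of a semidiscrete optimal transport (OT) map with respect to the dual potential vector. The overlap of two cells from different Laguerre diagrams is exactly a union of parallel facets of other such diagrams. Both derivative formulas therefore follow from Fubini's theorem and one use of dominated convergence. We then deduce their limit theorem for the empirical OT map, including moment convergence and positivity of the limiting density. The hypotheses are slightly weaker than the original ones, and the only facts taken from OT theory are Brenier's theorem and Kantorovich duality.
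\end{abstract}

\section{Introduction}

\subsection{Overview}
Optimal transport (OT) compares two probability measures $R$ and $P$ on $\R^d$ with finite second moments through the problem
\begin{equation}\label{eq:OT}
\min_{\pi}\int \frac12\|\vy-\vx\|^2\,d\pi(\vy,\vx),
\end{equation}
where $\pi$ ranges over their couplings. If $R$ has a density, the only solution is the law of $(\bm Y,\vT^*(\bm Y))$, where $\bm Y\sim R$ and $\vT^*$ is the \emph{OT map} \cite{Bre}. The problem is \emph{semidiscrete} when $P$ has finitely many atoms, say $N$. In that case $\vT^*$ is constant on each of $N$ polyhedra $C_i(\vz^*)$, the Laguerre cells of a dual potential vector $\vz^*\in\R^N$.

Suppose that $R$ is known, and let $\hat\vT_n$ be the OT map onto the empirical distribution of a sample from $P$. Sadhu, Goldfeld and Kato \cite{SGK} found the limit laws of the error $\|\hat\vT_n-\vT^*\|_{L^s(R)}^s$ and of the linear functionals $\langle\vphi,\hat\vT_n\rangle_{L^2(R)}$. Their central result is a stability theorem \cite[Theorem 1]{SGK}, which differentiates both functionals with respect to the dual potential vector. The limit theorem \cite[Theorem 2]{SGK} is built on it. We reprove both theorems in full.

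Stability amounts to measuring the overlap $C_i(\vz)\cap C_j(\vz+\vh)$. The original proof approximates this set by a larger polyhedron, and that polyhedron by a prism. It bounds three error sets by tubes around subspaces of codimension two, obtains a Gateaux derivative, and upgrades it with a separate Lipschitz estimate. We use instead the exact identity
\begin{equation}\label{eq:stack}
C_i(\vz)\cap C_j(\vz+\vh)=\bigcup_{h_i\le\tau\le h_j}D_{ij}\big(\vz+(\vh\vee\tau\vone)\big),
\end{equation}
where $D_{ij}(\vw)=C_i(\vw)\cap C_j(\vw)$ and $\vee$ is the coordinatewise maximum. The facets on the right are parallel, so the mass of the overlap is its width times an average of facet integrals. All that remains is to check that a facet integral is continuous in $\vw$.

The passage to the limit theorem also becomes shorter. In \cite{SGK} it uses Cheeger's inequality and a spectral bound from \cite{BK} for the potentials, a second theorem from \cite{BK} for the moments, and a theorem on convex functionals of Gaussian vectors \cite{DLS} for the density. Here, inserting a difference of two potentials into the assumed Poincar\'e inequality shows that the derivative of the $L^s$-error is a norm modulo constants. This one fact gives both the invertibility needed for the potentials and the density of the limit. The moments converge because the functionals are bounded and have a first-order expansion.

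\subsection{Literature review}
The theorems below, the decomposition of the functionals into overlaps, and the use of positive cell masses to exclude degenerate configurations are due to \cite{SGK}. A central limit theorem for the dual potential vector was first obtained in \cite{dBGL}. For derivatives of integrals over one Laguerre cell and continuity of facet integrals, see \cite{KMT,dGKL,MT}. The use of a Poincar\'e inequality to connect the graph of adjacent cells comes from \cite{KMT,BK}, where it passes through Cheeger's inequality.

The closest recent arguments differentiate integrals over a single cell by elementary means. The preprints \cite[Section 3]{OAI} and \cite[Lemma 2.1]{Ruan} treat uniform measures on convex bodies and strongly log-concave measures, respectively, and also let the atoms move. They telescope a product of indicators, pass to the limit for a directional derivative, and pass to the limit again for its continuity. For smooth log-concave densities, \cite[Lemma 7(a)]{Jeon} moves one coordinate of $\vz$ at a time and shows that the cell masses have continuous partial derivatives. Our Lemma~\ref{lem:cont} is the continuity step common to these works, and its treatment of triple ties is the one in \cite{OAI}. Continuity of partial derivatives cannot by itself handle the $L^s$-error, whose derivative is nonlinear. Identity \eqref{eq:stack} moves all coordinates at once, so that the continuity step suffices for both functionals. We know of no proof of Theorem~\ref{thm:stab}(i) or of Theorem~\ref{thm:limit} other than that in \cite{SGK}.

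The idea behind \eqref{eq:stack} has a precedent in discrete choice theory. There, de Palma and Kilani \cite{dPK} express the probability of switching between two alternatives, after a shift of utilities, as a one-dimensional integral of derivatives of choice probabilities. Our identity is a version of theirs at the level of sets, and we prove it directly. Finally, the monotonicity along rays used for Proposition~\ref{prop:dual} is a standard convexity device; see \cite{HP} and, in this setting, \cite[Lemma 7(b)]{Jeon}.

\subsection{Organization}
Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:main} states the assumptions and results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:end} comments on the role of the assumptions.

\subsection{Notation}
The Euclidean norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, taken coordinatewise for vectors, and $a_+=a\vee0$. The standard basis of $\R^N$ is $\ve_1,\dots,\ve_N$, its sum is $\vone$, and $\operp$ is the orthogonal complement of $\vone$. On a hyperplane, the Hausdorff measure $\cH^{d-1}$ is Lebesgue measure (a unit point mass if $d=1$). Distinct hyperplanes meet in an $\cH^{d-1}$-null set.

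\section{Preliminaries}\label{sec:prelim}

\subsection{Semidiscrete optimal transport}
Let $R$ have density $\rho$ and a finite second moment, and let $\cX=\{\vx_1,\dots,\vx_N\}$ consist of $N\ge2$ distinct points of $\R^d$. For $\vz\in\R^N$, put
\[
f_k(\vy,\vz)=\langle\vx_k,\vy\rangle-\tfrac12\|\vx_k\|^2+z_k,
\qquad u_{\vz}(\vy)=\max_{1\le k\le N}f_k(\vy,\vz).
\]
The \emph{Laguerre cells} are $C_i(\vz)=\{\vy:f_i(\vy,\vz)=u_{\vz}(\vy)\}$. For $i\ne j$, the cells $C_i(\vz)$ and $C_j(\vz)$ lie on opposite sides of the hyperplane $H_{ij}(\vz)=\{\vy:f_i(\vy,\vz)=f_j(\vy,\vz)\}$. We call
\[
D_{ij}(\vz)=C_i(\vz)\cap C_j(\vz)=C_i(\vz)\cap H_{ij}(\vz)
\]
their \emph{facet}, even when it is empty or of lower dimension. A point outside these hyperplanes belongs to exactly one cell $C_i(\vz)$, and near that point the map $\vT_{\vz}=\nabla u_{\vz}$ equals $\vx_i$. Let $\vG(\vz)=\big(R(C_i(\vz))\big)_{i=1}^N$ be the vector of cell masses.

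Let $\cQ$ be the set of probability vectors in $\R^N$, and $\cQ_+$ the subset with positive entries. For $\vq\in\cQ$, let $\vT^{\vq}:\R^d\to\cX$ be the OT map from $R$ onto $\sum_iq_i\delta_{\vx_i}$. We use Kantorovich duality \cite[Theorem 5.10]{Vil} in the following form. For $\vq\in\cQ_+$, the dual of \eqref{eq:OT},
\[
\max_{\vz\in\R^N}\ \langle\vz,\vq\rangle+\int\min_{1\le i\le N}\Big(\frac12\|\vy-\vx_i\|^2-z_i\Big)\,dR(\vy),
\]
has a solution, and every solution $\vz$ satisfies $\vT_{\vz}=\vT^{\vq}$ $R$-a.e., hence $\vG(\vz)=\vq$. The solutions are called \emph{dual potential vectors} for $\vq$. Adding a multiple of $\vone$ to one gives another.

Throughout, $P=\sum_ip_i\delta_{\vx_i}$ with $\vp\in\cQ_+$, and $\vz^*$ is any dual potential vector for $\vp$. We abbreviate
\[
\vT^*=\vT_{\vz^*},\qquad D_{ij}=D_{ij}(\vz^*),\qquad R^+(D_{ij})=\int_{D_{ij}}\rho\,d\cH^{d-1}.
\]
If $\hat\vp_n$ is the frequency vector of $n$ independent draws from $P$, the \emph{empirical OT map} is $\hat\vT_n=\vT^{\hat\vp_n}$.

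\subsection{Hadamard differentiability}
A map $\phi$ between Euclidean spaces is \emph{Hadamard directionally differentiable} at $\theta$ if, for some continuous map $\phi'_\theta$,
\[
t_n^{-1}\big(\phi(\theta+t_nh_n)-\phi(\theta)\big)\to\phi'_\theta(h)
\quad\text{whenever } t_n\downarrow0 \text{ and } h_n\to h.
\]
This holds whenever $\phi(\theta+h)=\phi(\theta)+\phi'_\theta(h)+o(\|h\|)$ with $\phi'_\theta$ continuous and positively homogeneous. For linear $\phi'_\theta$, such an expansion is Fr\'echet differentiability. We will prove the expansions directly.

\section{Stability and limit theorems}\label{sec:main}

\subsection{Assumptions}
Fix a closed set $\cY\subset\R^d$. Call a Lebesgue integrable function $g:\R^d\to\R$ \emph{admissible} if it vanishes outside $\cY$ and the following hold for every hyperplane $H$, with unit normal $\vv$:
\begin{enumerate}
\item[(a)] the restriction $g|_{\cY}$ is continuous at $\cH^{d-1}$-a.e.\ point of $H\cap\cY$;
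\item[(b)] for some $t_0>0$, the function $\vy\mapsto\sup_{|t|\le t_0}|g(\vy+t\vv)|$ has an $\cH^{d-1}$-integrable majorant on $H$.
\end{enumerate}
Linear combinations of admissible functions are admissible.

\begin{assumption}[Regularity of $R$]\label{as:R}
The density $\rho$ is admissible. Either $\cY$ is a convex polyhedral set, possibly $\R^d$, or $\cH^{d-1}(H\cap\partial\cY)=0$ for all hyperplanes $H$.
\end{assumption}

\begin{assumption}[$L^1$-Poincar\'e inequality]\label{as:P}
For some $\mathsf C_{\mathrm P}<\infty$ and all locally Lipschitz $\psi:\R^d\to\R$,
\[
\int\Big|\psi-\int\psi\,dR\Big|\,dR\le\mathsf C_{\mathrm P}\int\|\nabla\psi\|\,dR.
\]
\end{assumption}

\begin{assumption}[Regularity of $\vphi$]\label{as:phi}
The vector field $\vphi:\R^d\to\R^d$ is Borel, and every coordinate of $\rho\vphi$ is admissible.
\end{assumption}

\begin{remark}[Comparison with the original hypotheses]
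Assumption~\ref{as:P} is that of \cite{SGK}. Their Assumption~1 contains ours. It also asks for an analogue of (b) on affine subspaces of dimension $d-2$ and, in the second alternative, for a Lipschitz boundary. Their Assumption~3 requires, among other things, that $\vphi$ satisfy (a) and that $\|\vphi\|\rho$ be integrable and satisfy (b). Given Assumption~\ref{as:R}, this implies Assumption~\ref{as:phi}. Thus every case of \cite[Theorems 1 and 2]{SGK} is covered below. In particular, $\cY$, $\rho$ and $\vphi$ may be unbounded, and the atoms need not be in general position.
\end{remark}

\subsection{Stability results}
For $s\in[1,\infty)$, the two functionals are
\[
\delta_s(\vz_1,\vz_2)=\int\|\vT_{\vz_1}-\vT_{\vz_2}\|^s\,dR,
\qquad
\gamma_{\vphi}(\vz)=\int\langle\vphi,\vT_{\vz}\rangle\,dR.
\]
Their derivatives, and that of $\vG$, are expressed through
\begin{align*}
\Lambda_s(\vh)&=\sum_{i<j}\|\vx_i-\vx_j\|^{s-1}R^+(D_{ij})\,|h_i-h_j|,\\
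\ell_{\vphi}(\vh)&=\sum_{i<j}\frac{h_i-h_j}{\|\vx_i-\vx_j\|}\int_{D_{ij}}\langle\vx_i-\vx_j,\vphi\rangle\,\rho\,d\cH^{d-1},\\
\vL&=\sum_{i<j}\frac{R^+(D_{ij})}{\|\vx_i-\vx_j\|}(\ve_i-\ve_j)(\ve_i-\ve_j)^\intercal .
\end{align*}

\begin{theorem}[Stability]\label{thm:stab}
Let Assumption~\ref{as:R} hold. The following expansions are valid as $(\vz,\vh)\to(\vz^*,\vzero)$.
\begin{enumerate}
\item[(i)] For every $s\in[1,\infty)$,
\[
\delta_s(\vz,\vz+\vh)=\Lambda_s(\vh)+o(\|\vh\|).
\]
In particular, $\delta_s$ is Hadamard directionally differentiable at $(\vz^*,\vz^*)$, with derivative $(\vh_1,\vh_2)\mapsto\Lambda_s(\vh_2-\vh_1)$.
\item[(ii)] If Assumption~\ref{as:phi} also holds, then
\[
\gamma_{\vphi}(\vz+\vh)-\gamma_{\vphi}(\vz)=\ell_{\vphi}(\vh)+o(\|\vh\|).
\]
In particular, $\gamma_{\vphi}$ is Fr\'echet differentiable at $\vz^*$, with derivative $\ell_{\vphi}$.
\item[(iii)] $\vG(\vz+\vh)-\vG(\vz)=\vL\vh+o(\|\vh\|)$.
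\end{enumerate}
\end{theorem}

The differentiability claims in (i) and (ii) form \cite[Theorem 1]{SGK}. The expansions are somewhat stronger, since the remainder is $o(\|\vh\|)$ however slowly $\vz$ approaches $\vz^*$.

\subsection{Limit theorems}\label{sec:limit}
Let $\vB$ be the Moore--Penrose inverse of $\vL$, and let $\vA=\mathrm{diag}(\vp)-\vp\vp^\intercal$. The next statement recovers \cite[Proposition 1]{SGK}.

\begin{proposition}[Expansion of the dual potential vector]\label{prop:dual}
Under Assumptions~\ref{as:R} and \ref{as:P}, the kernel of $\vL$ is spanned by $\vone$. Each $\vq\in\cQ_+$ has exactly one dual potential vector $\vz^*(\vq)$ in $\operp$, and
\[
\vz^*(\vq)-\vz^*(\vp)=\vB(\vq-\vp)+o(\|\vq-\vp\|)\quad\text{as }\vq\to\vp.
\]
\end{proposition}

\begin{theorem}[Limit distributions]\label{thm:limit}
Let Assumptions~\ref{as:R} and \ref{as:P} hold, and let $\vW\sim\cN(\vzero,\vB\vA\vB^\intercal)$.
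\begin{enumerate}
\item[(i)] For every $s\in[1,\infty)$,
\[
\sqrt n\,\|\hat\vT_n-\vT^*\|_{L^s(R)}^s\stackrel{d}{\to}\Lambda_s(\vW).
\]
The limit has a Lebesgue density that is positive on $(0,\infty)$.
\item[(ii)] If Assumption~\ref{as:phi} also holds, then, with $\sigma_{\vphi}^2=\mathrm{Var}(\ell_{\vphi}(\vW))$,
\[
\sqrt n\,\langle\vphi,\hat\vT_n-\vT^*\rangle_{L^2(R)}\stackrel{d}{\to}\ell_{\vphi}(\vW)\sim\cN(0,\sigma_{\vphi}^2).
\]
\end{enumerate}
In either part, write $V_n$ for the left-hand side and $V$ for its limit. Then $\E[\Upsilon(V_n)]\to\E[\Upsilon(V)]$ for every continuous $\Upsilon$ of polynomial growth, defined on $[0,\infty)$ in (i) and on $\R$ in (ii).
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:stab}}
For $i\ne j$ and admissible $g$, denote the overlap and the facet integral by
\[
O_{ij}=C_i(\vz)\cap C_j(\vz+\vh),
\qquad
J_{ij}^g(\vw)=\int_{D_{ij}(\vw)}g\,d\cH^{d-1}.
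\]
We need two lemmas, which are proved at the end of this subsection.

\begin{lemma}[Slicing identity]\label{lem:slice}
Let $\vz,\vh\in\R^N$. If $h_i>h_j$, then $O_{ij}$ is empty. Otherwise,
\[
\int_{O_{ij}}g\,d\vy=\frac1{\|\vx_i-\vx_j\|}\int_{h_i}^{h_j}J_{ij}^g\big(\vz+(\vh\vee\tau\vone)\big)\,d\tau .
\]
\end{lemma}

\begin{lemma}[Continuity of facet integrals]\label{lem:cont}
Under Assumption~\ref{as:R}, $J_{ij}^g$ is continuous at $\vz^*$.
\end{lemma}

For $\tau\in[h_i,h_j]$, each coordinate of $\vh\vee\tau\vone$ is at most $\|\vh\|$ in absolute value. As $(\vz,\vh)\to(\vz^*,\vzero)$, the argument of $J_{ij}^g$ in Lemma~\ref{lem:slice} therefore tends to $\vz^*$ uniformly in $\tau$. By Lemma~\ref{lem:cont},
\begin{equation}\label{eq:key}
\int_{O_{ij}}g\,d\vy=\frac{(h_j-h_i)_+}{\|\vx_i-\vx_j\|}\int_{D_{ij}}g\,d\cH^{d-1}+o(\|\vh\|).
\end{equation}
Since the cells of each diagram partition $\R^d$ up to null sets, for all $\vz$ and $\vh$ we have
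\begin{align}
\delta_s(\vz,\vz+\vh)&=\sum_{i\ne j}\|\vx_j-\vx_i\|^s\,R(O_{ij}),\label{eq:d1}\\
\gamma_{\vphi}(\vz+\vh)-\gamma_{\vphi}(\vz)&=\sum_{i\ne j}\int_{O_{ij}}\langle\vx_j-\vx_i,\vphi\rangle\,\rho\,d\vy,\label{eq:d2}\\
\vG(\vz+\vh)-\vG(\vz)&=\sum_{i\ne j}(\ve_j-\ve_i)\,R(O_{ij}).\label{eq:d3}
\end{align}
Apply \eqref{eq:key} with $g=\rho$ or $g=\langle\vx_j-\vx_i,\vphi\rangle\rho$, and combine the terms $(i,j)$ and $(j,i)$, noting that $D_{ij}=D_{ji}$. In \eqref{eq:d1} the coefficients are symmetric in $(i,j)$, and $a_++(-a)_+=|a|$ gives the expansion in (i). In \eqref{eq:d2} and \eqref{eq:d3} they are antisymmetric, and $a_+-(-a)_+=a$ gives those in (ii) and (iii). For the differentiability claims, take $(\vz,\vh)=(\vz^*+\vh_1,\vh_2-\vh_1)$ in (i), and $\vz=\vz^*$ in (ii). \qed

\begin{proof}[Proof of Lemma \ref{lem:slice}]
We slice $O_{ij}$ by the parallel hyperplanes
\[
E_\tau=\{\vy: f_i(\vy,\vz)+\tau=f_j(\vy,\vz)+h_j\},\qquad\tau\in\R.
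\]
Fix $\tau$ and put $\vw=\vz+(\vh\vee\tau\vone)$. For $\vy\in E_\tau$, let $m$ be the common value of the two sides of the defining equation. Then
\begin{align*}
\vy\in C_i(\vz)&\iff f_k(\vy,\vz)+\tau\le m\ \text{ for all }k,\\
\vy\in C_j(\vz+\vh)&\iff f_k(\vy,\vz)+h_k\le m\ \text{ for all }k.
\end{align*}
Hence $\vy\in O_{ij}$ if and only if
\begin{equation}\label{eq:merge}
f_k(\vy,\vw)=f_k(\vy,\vz)+(h_k\vee\tau)\le m\quad\text{for all }k.
\end{equation}
The cases $k=i$ and $k=j$ read $h_i\le\tau$ and $\tau\le h_j$, so the slice is empty unless both hold. If both hold, then $w_i=z_i+\tau$ and $w_j=z_j+h_j$. Thus $E_\tau=H_{ij}(\vw)$ and $m=f_i(\vy,\vw)$, and \eqref{eq:merge} says that $\vy\in C_i(\vw)$. The slice is then $D_{ij}(\vw)$, which proves \eqref{eq:stack}. The $E_\tau$ are the level sets of an affine function with gradient $\vx_j-\vx_i$, so Fubini's theorem gives the formula.
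\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Write $H=H_{ij}(\vz^*)$ and $f_k^*=f_k(\cdot,\vz^*)$. Recall that every cell at $\vz^*$ has positive mass. We first discard two $\cH^{d-1}$-null subsets of $H$.

The first is $\bigcup_{k\ne i,j}H\cap H_{ik}(\vz^*)$. It is null unless $H_{ik}(\vz^*)=H$ for some $k\ne i,j$. In that case $f_k^*-f_i^*$ is a multiple of $f_j^*-f_i^*$, so one of the three distinct functions $f_i^*,f_j^*,f_k^*$ is a strict convex combination of the other two. It can be maximal only on the hyperplane where those two agree. Its cell then has mass zero, a contradiction.

The second is the set of points of $H$ at which $g:\R^d\to\R$ is discontinuous. By (a), and since $g=0$ on the open set $\cY^c$, it is null provided that $H\cap\partial\cY$ is null. This is assumed unless $\cY$ is an intersection of finitely many closed half-spaces. In that case $\partial\cY$ is covered by their bounding hyperplanes, and none of these is $H$, because both open sides of $H$ have positive mass.

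Now let $\vv$ be a unit normal to $H$. We have $H_{ij}(\vw)=H+t(\vw)\vv$, where $t(\vw)\to0$ as $\vw\to\vz^*$. With $\vy_{\vw}=\vy+t(\vw)\vv$,
\[
J_{ij}^g(\vw)=\int_H g(\vy_{\vw})\prod_{k\ne i,j}\mathbb{I}\big\{f_i(\vy_{\vw},\vw)\ge f_k(\vy_{\vw},\vw)\big\}\,d\cH^{d-1}(\vy).
\]
Outside the two null sets, $g$ is continuous at $\vy$ and $f_i^*(\vy)\ne f_k^*(\vy)$ for all $k\ne i,j$. The integrand is then continuous in $\vw$ at $\vz^*$. Condition (b) supplies a majorant, and dominated convergence finishes the proof.
\end{proof}

\subsection{Proofs for Section \ref{sec:limit}}

\subsubsection{Proof of Proposition \ref{prop:dual}}
We may assume that $\vz^*\in\operp$.

\medskip\noindent\underline{Step 1}. We identify the kernel of $\vL$. Fix $\vh\in\R^N$ and, for $t>0$, consider the Lipschitz function
\[
\psi_t=(u_{\vz^*+t\vh}-u_{\vz^*})/t.
\]
It satisfies $|\psi_t|\le\|\vh\|$. If $i$ is the only maximizer of $k\mapsto f_k(\vy,\vz^*)$, then $\psi_t(\vy)=h_i$ for small $t$. Moreover, $\nabla\psi_t=(\vT_{\vz^*+t\vh}-\vT^*)/t$ a.e., so Theorem~\ref{thm:stab}(i) gives $\int\|\nabla\psi_t\|\,dR\to\Lambda_1(\vh)$ as $t\downarrow0$. Applying Assumption~\ref{as:P} to $\psi_t$ and using bounded convergence on the left, we get
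\begin{equation}\label{eq:dP}
\sum_{i=1}^Np_i\,\big|h_i-\langle\vp,\vh\rangle\big|\le\mathsf C_{\mathrm P}\sum_{i<j}R^+(D_{ij})\,|h_i-h_j|.
\end{equation}
For $\vh\in\operp\setminus\{\vzero\}$, the left side is positive, so some pair has $R^+(D_{ij})>0$ and $h_i\ne h_j$. Consequently,
\begin{equation}\label{eq:pos}
\Lambda_s(\vh)>0\quad\text{and}\quad\langle\vh,\vL\vh\rangle>0\qquad\text{for all }\vh\in\operp\setminus\{\vzero\}.
\end{equation}
Since $\vL$ is symmetric and $\vL\vone=\vzero$, its kernel is spanned by $\vone$, and $\vB$ inverts it on $\operp$.

\medskip\noindent\underline{Step 2}. We invert the expansion of $\vG$. For all $\vz$ and $\vh$, \eqref{eq:d3} gives
\[
\langle\vG(\vz+\vh)-\vG(\vz),\vh\rangle=\sum_{i\ne j}(h_j-h_i)R(O_{ij})\ge0,
\]
because $O_{ij}$ is empty when $h_i>h_j$. Hence, for every unit vector $\vv\in\operp$, the function $t\mapsto\langle\vG(\vz^*+t\vv)-\vp,\vv\rangle$ is nondecreasing. By Theorem~\ref{thm:stab}(iii) and \eqref{eq:pos}, it is at least $ct$ on $[0,r]$, for some $c,r>0$ that do not depend on $\vv$. The Cauchy--Schwarz inequality now yields
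\begin{equation}\label{eq:ray}
\|\vG(\vz)-\vp\|\ge c\,\big(\|\vz-\vz^*\|\wedge r\big)\qquad\text{for all }\vz\in\operp.
\end{equation}
In particular, $\vz^*$ is the only dual potential vector for $\vp$ in $\operp$. As $\vp\in\cQ_+$ was arbitrary, uniqueness holds throughout $\cQ_+$.

Taking $\vz=\vz^*(\vq)$ in \eqref{eq:ray} shows that $\|\vz^*(\vq)-\vz^*\|\le\|\vq-\vp\|/c$ once $\|\vq-\vp\|<cr$. Theorem~\ref{thm:stab}(iii) then gives
\[
\vq-\vp=\vL\big(\vz^*(\vq)-\vz^*\big)+o(\|\vq-\vp\|),
\]
and we conclude by applying $\vB$. \qed

\subsubsection{Proof of Theorem \ref{thm:limit}}
We treat the two parts together. For $\vq\in\cQ$, set
\begin{align*}
F(\vq)&=\|\vT^{\vq}-\vT^*\|_{L^s(R)}^s, & \Lambda&=\Lambda_s &&\text{in Part (i)},\\
F(\vq)&=\langle\vphi,\vT^{\vq}-\vT^*\rangle_{L^2(R)}, & \Lambda&=\ell_{\vphi} &&\text{in Part (ii)}.
\end{align*}
Then $V_n=\sqrt nF(\hat\vp_n)$, and $\Lambda$ is Lipschitz and positively homogeneous.

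\medskip\noindent\underline{Step 1} (convergence in distribution). Every $\vq\in\cQ$ close to $\vp$ lies in $\cQ_+$. So Theorem~\ref{thm:stab} and Proposition~\ref{prop:dual} give
\begin{equation}\label{eq:F}
F(\vq)=\Lambda\big(\vB(\vq-\vp)\big)+o(\|\vq-\vp\|)\quad\text{as }\vq\to\vp.
\end{equation}
By the central limit theorem, $\vZ_n=\sqrt n(\hat\vp_n-\vp)\stackrel{d}{\to}\cN(\vzero,\vA)$. Therefore $V_n=\Lambda(\vB\vZ_n)+o_{\mathbb P}(1)\stackrel{d}{\to}\Lambda(\vW)$.

\medskip\noindent\underline{Step 2} (moments). The function $F$ is bounded on $\cQ$, since the maps take values in $\cX$ and, in Part (ii), $\vphi$ is $R$-integrable. Hence, for some $K<\infty$,
\[
|F(\vq)|\le K\|\vq-\vp\|\qquad\text{for all }\vq\in\cQ.
\]
Indeed, this follows from \eqref{eq:F} in a neighborhood of $\vp$, and from boundedness outside it. Thus $|V_n|\le K\|\vZ_n\|$. Hoeffding's inequality gives $\mathbb P(|Z_{n,i}|>t)\le2e^{-2t^2}$ for all $n$, $i$ and $t>0$, so $\sup_n\E[|V_n|^k]<\infty$ for every $k\ge1$. The variables $\Upsilon(V_n)$ are therefore uniformly integrable, and Step 1 implies that their means converge to $\E[\Upsilon(V)]$.

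\medskip\noindent\underline{Step 3} (density in Part (i)). We have $\langle\vh,\vA\vh\rangle=\sum_ip_i(h_i-\langle\vp,\vh\rangle)^2>0$ for $\vh\in\operp\setminus\{\vzero\}$, and $\vB$ is symmetric with range $\operp$. So $\vW$ is a nondegenerate Gaussian vector in $\operp$. We may write $\vW=\bm M\vxi$, with $\vxi$ standard Gaussian in $\R^{N-1}$ and $\bm M:\R^{N-1}\to\operp$ a linear isomorphism. By homogeneity,
\[
\Lambda_s(\vW)=\|\vxi\|\,S,\qquad S=\Lambda_s\big(\bm M\vxi/\|\vxi\|\big).
\]
The variable $S$ is positive by \eqref{eq:pos}. It depends only on the direction of $\vxi$, so it is independent of $\|\vxi\|$. Let $\chi$ be the density of $\|\vxi\|$, which is proportional to $v^{N-2}e^{-v^2/2}$ on $(0,\infty)$. Conditioning on $S$ shows that $\Lambda_s(\vW)$ has density $v\mapsto\E[S^{-1}\chi(v/S)]$, and this is positive for every $v>0$. \qed

\section{Concluding remarks}\label{sec:end}
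Identity \eqref{eq:stack} holds for all $\vz$ and $\vh$ and involves no measure. The regularity of $\rho$ and $\vphi$ along hyperplanes is needed only to make the facet integrals continuous at $\vz^*$, and their modulus of continuity bounds the remainder in \eqref{eq:key}. This explains why no hypothesis in codimension two is required. The Poincar\'e inequality is used only to obtain \eqref{eq:dP}. We have not revisited the bootstrap and dual H\"older space results of \cite{SGK}.

\end{document}
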